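\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[top=25mm, bottom=25mm, left=28mm, right=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\dm}{\delta_{\mathrm{mon}}}
\newcommand{\Ao}{A^{\mathrm{out}}}
\newcommand{\Ai}{A^{\mathrm{in}}}
\newcommand{\Bo}{B^{\mathrm{out}}}
\newcommand{\Bi}{B^{\mathrm{in}}}

\title{Dirac's theorems for alternating paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abouelaoualim, Das, Fernandez de la Vega, Karpinski, Manoussakis, Martinhon and Saad conjectured that two classical theorems of Dirac extend, with unchanged bounds, to properly coloured paths and cycles in edge-coloured multigraphs. We prove both conjectures. If a connected multigraph on $n$ vertices is coloured with at least two colours, and each vertex has at least $d$ neighbours in each colour, then there is a properly coloured path of length at least $\min\{n-1,2d\}$. If $n$ is even and $d\geq n/2$, then there is a Hamilton cycle which alternates between two of the colours. Both bounds are best possible.
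\end{abstract}

\section{Introduction}

The study of long paths and cycles under degree conditions goes back to Dirac \cite{Dirac}. He showed that a graph on $n\geq 3$ vertices with minimum degree at least $n/2$ is Hamiltonian, and that a connected graph on $n$ vertices with minimum degree $d$ has a path of length at least $\min\{n-1,2d\}$. Unbalanced complete bipartite graphs show that neither bound can be improved. Both theorems follow from one fact: if a longest path has at most $2d$ vertices, then its vertex set spans a cycle.

This paper concerns the corresponding questions for edge-coloured multigraphs. Our multigraphs are finite and loopless, and two vertices are joined by at most one edge of each colour. Thus a $c$-edge-coloured multigraph $G$ is a collection of $c$ simple graphs on a common vertex set. We write $\dm(G)$ for the smallest of their minimum degrees. A path or cycle is \emph{properly coloured} if consecutive edges have different colours. When the only colours are red and blue, we call $G$ a \emph{red-blue multigraph} and call such a path or cycle \emph{alternating}. Two parallel edges count as a cycle of length two. We refer to \cite{BG,GK} for surveys of the subject.

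A greedy argument finds a properly coloured path of length $\dm(G)$. Abouelaoualim, Das, Fernandez de la Vega, Karpinski, Manoussakis, Martinhon and Saad \cite{ADF} found one of length $2\dm(G)$ when $G$ has no parallel edges. For multigraphs they made the following two conjectures, which also appear in the 2008 problem survey of Gutin and Kim \cite[Section 5]{GK}. In the first we make explicit the assumption of connectivity, without which a disjoint union of complete multigraphs would be a counterexample.

\begin{conjecture}[Abouelaoualim et al.\ \cite{ADF}]\label{con:path}
Let $c\geq 2$, and let $G$ be a connected $c$-edge-coloured multigraph on $n$ vertices with $\dm(G)\geq d\geq 1$. Then $G$ has a properly coloured path of length at least $\min\{n-1,2d\}$.
\end{conjecture}

\begin{conjecture}[Abouelaoualim et al.\ \cite{ADF}]\label{con:cycle}
Let $c\geq 2$, let $n$ be even, and let $G$ be a $c$-edge-coloured multigraph on $n$ vertices with $\dm(G)\geq n/2$. Then $G$ has a properly coloured Hamilton cycle.
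\end{conjecture}

If all colour classes are the same graph, these statements reduce to Dirac's, so they cannot be strengthened. The conclusion of Conjecture \ref{con:cycle} was obtained in \cite{ADF} under the assumption $\dm(G)\geq\lceil (n+1)/2\rceil$. (For odd $n$, which is also treated there, this is the same as $\dm(G)\geq n/2$.) That bound is the limit of a natural approach, in which one fixes a red perfect matching and completes it using H\"aggkvist's theorem \cite{Hag} on Hamilton cycles through a perfect matching. Indeed, suppose that the blue graph consists of two cliques of order $n/2+1$ sharing two vertices. If the red matching pairs up the shared vertices and has no other edge between the cliques, then it cannot be completed.

Several related problems have been studied since. Bowtell, Morris, Pehova and Staden \cite{BMPS} proved that $\dm(G)\geq (1/2+o(1))n$ forces a Hamilton cycle with any prescribed sequence of colours. Joos and Kim \cite{JK} reached the exact threshold $n/2$ in the setting where the colours are prescribed but their order is not. For simple graphs in which every vertex sees at least $d$ different colours, Lo \cite{Lo} conjectured that the right bound for properly coloured paths is $\lfloor 3d/2\rfloor$, and this bound was recently established in \cite{LPC}. None of these results implies either conjecture.

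Our main result is the alternating version of the fact behind Dirac's theorems. Alternating cycles have even length, so one vertex may have to be left out.

\begin{theorem}\label{thm:main}
Let $G$ be a red-blue multigraph with $\dm(G)\geq d\geq 1$, and let $N$ be the largest number of vertices in an alternating path of $G$. If $N\leq 2d$, then $G$ has an alternating cycle with at least $N-1$ vertices.
\end{theorem}

\begin{corollary}\label{cor:main}
Conjectures \ref{con:path} and \ref{con:cycle} are true. In Conjecture \ref{con:cycle}, the Hamilton cycle can be chosen to alternate between any two given colours.
\end{corollary}

The proof is self-contained and does not require $n$ or $d$ to be large.

\section{Outline of the argument}

In an uncoloured graph, one closes a longest path into a cycle using two crossing chords from its ends. For an alternating path, the chords supplied by the pigeonhole principle may instead split the path into two cycles. The same difficulty arises in digraphs, where Ghouila-Houri \cite{GH} dealt with it by taking a longest cycle and counting the edges between this cycle and the ends of a path outside it. We borrow that idea, but make a different extremal choice. We consider \emph{lollipops}, each consisting of an alternating cycle $C$ with an alternating path $Q$ attached to it, on exactly $N$ vertices in total. Among these we make $Q$ as short as possible. The advantage is that opening $C$ at a point of attachment produces a longest path. This controls the neighbours of certain vertices on $C$, in addition to those of the ends of $Q$.

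Suppose that $Q$ has at least two vertices. An edge from an end of $Q$ to $C$ can be continued along $C$ in only one direction, which is determined by its colour. If the two ends of $Q$ lead in opposite directions, then $Q$ can replace an arc of $C$. All such arcs are long by the choice of the lollipop, and this limits the number of edges between the ends of $Q$ and $C$. The case where all these edges lead in the same direction is excluded by counting crossing chords, as in Dirac's proof.

These estimates fall just short of a contradiction, and we obtain equality in all of them. It follows that $Q$ spans a complete multigraph, and that some arc which $Q$ can replace has exactly as many interior vertices as $Q$. After this exchange we have a second extremal lollipop, which is equally rigid. We reach a contradiction by examining the edges between the two exchanged sets of vertices. The example in the introduction shows that this last part of the proof has to use the degrees in both colours.

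\section{Two key lemmas and some tools}

For a colour $\gamma\in\{\text{red},\text{blue}\}$, we write $\bar\gamma$ for the other colour. A \emph{$\gamma$-neighbour} of $v$ is a vertex joined to $v$ by an edge of colour $\gamma$. If $v$ is an end of an alternating path with at least two vertices, the \emph{free colour} of $v$ is the colour which does not appear on the edge of the path at $v$.

Let $G$, $d$ and $N\leq 2d$ be as in Theorem \ref{thm:main}, and note that $N\geq 2$. If an alternating path has $N$ vertices, then it contains all neighbours of each of its ends in the free colour of that end.

A \emph{lollipop} is a pair $(C,Q)$, where $C$ is an alternating cycle and $Q$ is a possibly empty alternating path disjoint from $C$, such that $|V(C)|+|V(Q)|=N$ and the following holds: if $Q$ has at least two vertices, then some end of $Q$ is joined to $C$ by an edge of its free colour. We call $Q$ the \emph{tail}. In particular, every alternating cycle with $N$ or $N-1$ vertices belongs to a lollipop.

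Lollipops exist. To see this, take an alternating path $x_1\dots x_N$. The vertex $x_1$ has at least $d$ neighbours on the path in its free colour, and at most $(N-1)/2<d$ of them have odd index. If $x_{2i}$ is such a neighbour, then the cycle $x_1\dots x_{2i}x_1$ and the path $x_{2i+1}\dots x_N$ form a lollipop.

Let $m$ be the smallest number of vertices in the tail of a lollipop, and call a lollipop \emph{optimal} if its tail has $m$ vertices. Put
\[
\ell=\frac{N-m}{2},\qquad h=\Big\lfloor \frac m2\Big\rfloor,\qquad a=\ell-h+1,\qquad
s=\begin{cases}1&\text{if $m$ is even,}\\ 2&\text{if $m$ is odd.}\end{cases}
\]
Thus the cycle of an optimal lollipop has $\ell$ edges of each colour, and $m+1=s+2h$.

Suppose that $m\geq 2$, and let $(C,Q)$ be optimal. We use the following notation.
\begin{itemize}
\item We write $Q=q_1\dots q_m$ and $U=V(C)\cup V(Q)$. The free colours of $q_1$ and $q_m$ are $\alpha$ and $\beta$. So $q_iq_{i+1}$ has colour $\alpha$ exactly when $i$ is even, and $\beta=\alpha$ exactly when $m$ is even.
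\item $A$ is the set of $\alpha$-neighbours of $q_1$ on $C$, and $B$ is the set of $\beta$-neighbours of $q_m$ on $C$.
\item We fix a direction of $C$, and write $x+j$ for the vertex $j$ steps after $x$. The \emph{arc} from $x$ to $z$ is the part of $C$ leading from $x$ to $z$ in this direction. If $x=z$, it is a full turn.
\item Each vertex of $C$ has an outgoing and an incoming edge on $C$, of different colours. We let $\Ao$ and $\Ai$ consist of the vertices of $A$ whose outgoing, respectively incoming, edge has colour $\alpha$. We define $\Bo$ and $\Bi$ in the same way from $B$ and $\beta$.
\end{itemize}
Reversing $C$ exchanges ``out'' with ``in'', and reversing $Q$ exchanges $A$ with $B$.

\begin{lemma}\label{lem:rigid}
Suppose that $m\geq 2$. Then $a\geq 2$, and every optimal lollipop $(C,Q)$ has the following properties, for either direction of $C$ and of $Q$.
\begin{enumerate}
\item\label{p:clique} Any two vertices of $Q$ are joined in both colours, and every vertex of $Q$ has exactly $a$ neighbours on $C$ in each colour.
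\item\label{p:tight} The sets $\Ao$ and $\Bi$ are non-empty, and $|\Ao|+|\Bi|=a$.
\item\label{p:arc} Some arc from $\Ao$ to $\Bi$ has exactly $m$ interior vertices.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:finish}
Suppose that $m\geq 2$. Then some optimal lollipop, for some choice of directions, violates one of the properties \ref{p:clique}, \ref{p:tight} and \ref{p:arc}.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:rigid} and \ref{lem:finish} we have $m\leq 1$. So the cycle of an optimal lollipop has at least $N-1$ vertices.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We begin with Conjecture \ref{con:path}. Call two of the colours red and blue, and let $H$ be the spanning submultigraph which they form. By the greedy argument, every vertex is an end of an alternating path of length $d$ in $H$. If $H$ is disconnected, then an edge of a third colour joins two of its components. Attaching such a path at each end of this edge gives a properly coloured path of length $2d+1$.

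So let $H$ be connected, and let $N$ be the largest number of vertices in an alternating path of $H$. Suppose for a contradiction that $N\leq 2d$ and $N<n$. Theorem \ref{thm:main} gives an alternating cycle $C$ with $N-1\leq |V(C)|\leq N$. As $H$ is connected, some vertex $y\notin V(C)$ is joined to a vertex $x\in V(C)$, in colour $\gamma$ say. Adding $yx$ to $C$ and deleting the edge of $C$ of colour $\gamma$ at $x$ gives an alternating path with $|V(C)|+1$ vertices. Hence $|V(C)|=N-1$, and all $\bar\gamma$-neighbours of $y$ lie on $C$. Repeating the argument with one of these neighbours shows that all $\gamma$-neighbours of $y$ lie on $C$ too.

This applies to every vertex outside $C$ that has a neighbour on $C$. By connectivity, every vertex outside $C$ therefore has all its neighbours on $C$. There are two such vertices $y$ and $y'$, and each has at least $d>|V(C)|/2$ red neighbours. The red edges of $C$ form a perfect matching of $V(C)$, so one of them joins a red neighbour of $y$ to a red neighbour of $y'$. Deleting this edge and attaching $y$ and $y'$ gives an alternating path with $N+1$ vertices, a contradiction.

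For Conjecture \ref{con:cycle}, let $H$ be formed by the two given colours, and take $d=n/2$. Then $H$ is connected, so it has an alternating Hamilton path by the first part. Theorem \ref{thm:main} gives an alternating cycle with at least $n-1$ vertices. Its length is even, so it is a Hamilton cycle.
\end{proof}

The rest of this section collects three tools for the proofs of the key lemmas. From now on we assume that $m\geq 2$. In particular, \emph{no alternating cycle has $N-1$ or more vertices}. In each statement, $(C,Q)$ is an optimal lollipop.

\begin{lemma}\label{lem:ends}
Both $A$ and $B$ are non-empty. All $\alpha$-neighbours of $q_1$ and all $\beta$-neighbours of $q_m$ lie in $U$. If $x\in\Ao$, then all $\alpha$-neighbours of $x+1$ lie in $U$.
\end{lemma}

\begin{proof}
Suppose that $x\in A$, and let $xx'$ be the edge of $C$ of colour $\alpha$ at $x$. Let $P$ be the path which runs through $q_m,\dots,q_1,x$ and then follows $C-xx'$ to $x'$. It is alternating and has vertex set $U$, and its ends $q_m$ and $x'$ have free colours $\beta$ and $\alpha$. So the $\beta$-neighbours of $q_m$ and the $\alpha$-neighbours of $x'$ lie in $U$. This proves the last assertion.

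If $q_{m-j}$ is a $\beta$-neighbour of $q_m$ and $j$ is odd, then $q_{m-j}\dots q_m$ closes into an alternating cycle of length $j+1$. This cycle forms a lollipop with the rest of $P$, so $j+1\leq 2\ell$. Hence there are at most $\ell$ such odd values of $j$. There are at most $(m-1)/2$ even values, so $q_m$ has at most $\ell+(m-1)/2=(N-1)/2<d$ $\beta$-neighbours on $Q$. Thus $B\neq\emptyset$.

We have shown that $A\neq\emptyset$ implies both assertions about $B$ and $q_m$. The same holds with the ends of $Q$ exchanged, and one of $A$ and $B$ is non-empty by the definition of a lollipop.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $x\in\Ao$ and $z\in\Bi$, and let $R$ be the path formed by the interior vertices of the arc from $x$ to $z$. Let $C'$ be obtained from $C$ by replacing this arc with $xq_1\dots q_mz$. Then $(C',R)$ is a lollipop. In particular, $R$ has at least $m$ vertices.
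\end{lemma}

\begin{proof}
Both the arc and its replacement begin with colour $\alpha$ and end with colour $\beta$, so $C'$ is an alternating cycle. If $R$ has at least two vertices, then its first vertex is joined to $x$ in its free colour.
\end{proof}

\begin{lemma}\label{lem:count}
Let $X$ and $Z$ be non-empty subsets of $V(C)$ such that the outgoing edge at each vertex of $X$ has colour $\alpha$, and the incoming edge at each vertex of $Z$ has colour $\beta$. Suppose that every arc from $X$ to $Z$ has at least $m$ interior vertices. Then $|X|+|Z|\leq a$. If equality holds, then some arc from $X$ to $Z$ has exactly $m$ interior vertices.
\end{lemma}

\begin{proof}
Let $K$ be the set of the $\ell$ vertices of $C$ whose incoming edge has colour $\beta$. Both $X+s$ and $Z$ are subsets of $K$, and they are disjoint because $s-1<m$. Take a shortest arc from $X$ to $Z$, say from $x$ to $x+t$, where $t$ is its length. Then $t\geq m+1=s+2h$ and $t\equiv s\pmod 2$. No interior vertex of this arc lies in $X\cup Z$. Hence the vertices $x+s+2i$ with $1\leq i<(t-s)/2$ belong to $K$, but to neither $X+s$ nor $Z$. It follows that
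\[
|X|+|Z|\leq \ell-\frac{t-s}{2}+1\leq \ell-h+1=a,
\]
and equality forces $t=m+1$.
\end{proof}

\section{Proofs of the key lemmas}

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
Let $(C,Q)$ be an optimal lollipop.

\medskip
\noindent\textbf{Claim.} If $\Ao\neq\emptyset$, then $\Bi\neq\emptyset$.

\medskip
\noindent\textbf{Proof of Claim.} Suppose that $x\in\Ao$ and $B=\Bo$, and let $y=x+1$. We make three observations.
\begin{enumerate}[label=(\alph*)]
\item \emph{If $z\in B$, then $z+s$ is not an $\alpha$-neighbour of $y$.} This is trivial if $z+s=y$. Otherwise, suppose that the edge exists. Follow $xq_1\dots q_mz$, go backwards along $C$ to $y$, move to $z+s$, and go forwards along $C$ to $x$. The outgoing edge at $z$ has colour $\beta$, and the incoming edges at $y$ and $z+s$ have colour $\alpha$, so this cycle is alternating (also when $z=y$). It has $N-s+1\geq N-1$ vertices, which is impossible.

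\item \emph{If $i$ is even, then $q_i$ is not an $\alpha$-neighbour of $y$.} Otherwise we could replace the edge $xy$ of $C$ with $xq_1\dots q_iy$, and obtain a lollipop with the shorter tail $q_{i+1}\dots q_m$.

\item \emph{If $i\geq 3$ is odd and $q_i$ is an $\alpha$-neighbour of $y$, then $q_{i-s}$ is not a $\beta$-neighbour of $q_m$.} Otherwise we could replace the edge $xy$ of $C$ with
\[
x\,q_1\dots q_{i-s}\,q_m\,q_{m-1}\dots q_i\,y.
\]
On $Q$, the edge after $q_{i-s}$ has colour $\beta$ and the edge before $q_i$ has colour $\alpha$. So the result is an alternating cycle, again with $N-s+1$ vertices.
\end{enumerate}
Now add the number of $\alpha$-neighbours of $y$ to the number of $\beta$-neighbours of $q_m$. The sum is at least $2d$, and all these neighbours lie in $U$ by Lemma \ref{lem:ends}. By (a), the vertices of $C$ contribute at most $2\ell$. By (b) and (c), the vertices of $Q$ contribute at most $m-1$ if $y\notin A$, and at most $m$ if $y\in A$. Since $2\ell+m=N\leq 2d$, we conclude that $N=2d$, that $y\in A$, and that $C$ contributes exactly $2\ell$.

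In particular $m$ is even, so $s=1$ and $\alpha=\beta$. If $x\in B$, then replacing the edge $xy$ with $xq_m\dots q_1y$ gives an alternating cycle with $N$ vertices. So $x\notin B$, and $y$ is not among the $|B|$ vertices excluded by (a). But $y$ is not its own neighbour either, so $C$ contributes at most $2\ell-1$. This is a contradiction. $\Box$

\medskip
Apply the claim with both directions of $C$ and of $Q$. We find that in each of the pairs $(\Ao,\Bi)$ and $(\Ai,\Bo)$, either both sets are empty or both are non-empty. In the second case their sizes add up to at most $a$, by Lemmas \ref{lem:exchange} and \ref{lem:count}. (For the second pair, reverse $C$.) Since $A\neq\emptyset$, this case occurs at least once. Hence $a\geq 2$ and $|A|+|B|\leq 2a$.

On the other hand, $d\geq\lceil N/2\rceil=\ell+m-h=a+m-1$. So Lemma \ref{lem:ends} gives
\[
|A|,\,|B|\geq d-(m-1)\geq a.
\]
Therefore equality holds throughout. This proves property \ref{p:tight}, and property \ref{p:arc} follows from the last sentence of Lemma \ref{lem:count}. We also obtain the following statement.
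\begin{itemize}
\item[($*$)] In every optimal lollipop, each end of the tail is joined in its free colour to exactly $a$ vertices of the cycle and to all other vertices of the tail.
\end{itemize}

It remains to prove property \ref{p:clique}. Suppose that $q_{m-1}$ has a $\bar\beta$-neighbour $w\notin U$. As $A\neq\emptyset$, the pair $(C,q_1\dots q_{m-1}w)$ is an optimal lollipop. Then $w$ is an $\alpha$-neighbour of $q_1$ by ($*$), contrary to Lemma \ref{lem:ends}. So all $\bar\beta$-neighbours of $q_{m-1}$ lie in $U$, and since $d>m-1$, one of them lies on $C$.

By ($*$), there is an edge $q_mq_1$ of colour $\alpha$. With this edge, $Q'=q_mq_1\dots q_{m-1}$ is an alternating path whose ends have free colours $\bar\alpha$ and $\bar\beta$. By the previous paragraph, $(C,Q')$ is an optimal lollipop. In other words, we may shift the tail cyclically by one position, and doing so switches the free colours at both ends.

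Repeat this shift. If $m$ is even, then the last vertex of one tail is the first vertex of the next, with the opposite free colour. If $m$ is odd, then the first vertex returns to the first position after $m$ shifts, with the opposite free colour. In both cases, each vertex of $Q$ occurs as an end of a tail with each of the two free colours. Property \ref{p:clique} now follows from ($*$).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:finish}]
Suppose that all optimal lollipops have the three properties. By property \ref{p:clique}, if we arrange the vertices of the tail of an optimal lollipop in any order, and start with either colour, we obtain another optimal lollipop.

Fix an optimal lollipop $(C,Q)$. Let $R=r_1\dots r_m$ be the interior of an arc as in property \ref{p:arc}, listed in the direction of $C$. Lemma \ref{lem:exchange} gives an optimal lollipop $(C',R)$, where $C'$ is obtained from $C$ by putting $q_1,\dots,q_m$ in the places of $r_1,\dots,r_m$. We direct $C'$ in agreement with $C$.

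\begin{description}
\item[Case 1.] $m\geq 3$.

We first show that in any optimal lollipop, all vertices of the tail have the same neighbours on the cycle in each colour. Let $q$ and $q'$ be vertices of the tail, let $\alpha$ be either colour, and let $q''$ be a third vertex of the tail. Arrange the tail in two ways, from $q$ to $q''$ and from $q'$ to $q''$, so that the first vertex has free colour $\alpha$ each time. The two arrangements have the same set $\Bi$. Let $X$ and $X'$ be their respective sets $\Ao$. By property \ref{p:tight} we have $|X|=|X'|=a-|\Bi|$. By Lemmas \ref{lem:exchange} and \ref{lem:count} we have $|X\cup X'|\leq a-|\Bi|$. So $X=X'$. Reversing the cycle shows that the two sets $\Ai$ coincide as well, as required.

Let $\gamma$ be the colour of the edge $r_1r_2$ of $C$, so that $R$ contains $h$ edges of colour $\gamma$. Let $S$ be the common $\gamma$-neighbourhood on $C$ of the vertices of $Q$. Then $|S|=a$. No edge of $C$ of colour $\gamma$ has both ends in $S$. Otherwise we could insert two vertices of $Q$ into this edge and keep the other $m-2$ as a tail.

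Consequently $S$ meets $a=\ell-h+1$ of the $\ell$ edges of $C$ of colour $\gamma$. One of these lies in $R$, so some $r_i$ is a $\gamma$-neighbour of $q_1$. Now apply the first paragraph to $(C',R)$. As $q_1$ lies on $C'$, every vertex of $R$ is a $\gamma$-neighbour of $q_1$. Thus $r_1,r_2\in S$, a contradiction.

\item[Case 2.] $m=2$.

Here $a=\ell$. We may assume that the edge $r_1r_2$ of $C$ is red, and then so is the edge $q_1q_2$ of $C'$.

Consider any optimal lollipop whose tail has vertex set $\{u,v\}$, and take the blue edge $uv$ as its tail, so that both free colours are red. By Lemma \ref{lem:exchange}, no red edge of the cycle goes from $\Ao$ to $\Bi$. By property \ref{p:tight}, $|\Ao|+|\Bi|$ equals the number of red edges of the cycle. This gives the following.
\begin{itemize}
\item[(i)] For each red edge $xy$ of the cycle, directed from $x$ to $y$, exactly one of $ux$ and $vy$ is a red edge of $G$.
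\end{itemize}
The same holds with $u$ and $v$ exchanged. Let $T(u)$ be the number of red edges of the cycle whose initial vertex is a red neighbour of $u$, and define $T(v)$ likewise. By (i), the vertex $u$ has $T(u)+\ell-T(v)$ red neighbours on the cycle. This number is $\ell$ by property \ref{p:clique}, so
\begin{itemize}
\item[(ii)] $T(u)=T(v)$.
\end{itemize}

Apply (i) to $(C,Q)$ and the edge $r_1r_2$. Exactly one of $q_1r_1$ and $q_2r_2$ is a red edge of $G$, and so is exactly one of $q_2r_1$ and $q_1r_2$. By reversing both cycles and exchanging the indices $1$ and $2$ if necessary, we may assume that $q_1r_1$ is a red edge. Let $\varepsilon=1$ if $q_2r_1$ is a red edge, and $\varepsilon=0$ if $q_1r_2$ is.

Let $E$ be the set of the $\ell-1$ red edges common to $C$ and $C'$. For $w\in\{q_1,q_2,r_1,r_2\}$, let $t(w)$ be the number of edges in $E$ whose initial vertex is a red neighbour of $w$. Applying (ii) to $(C,Q)$ and to $(C',R)$ gives
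\[
t(q_1)+1=t(q_2)+\varepsilon\qquad\text{and}\qquad t(r_1)+1=t(r_2)+1-\varepsilon.
\]
Adding these equations, we get
\begin{equation}\label{eq:surplus}
t(q_2)+t(r_2)=t(q_1)+t(r_1)+1.
\end{equation}

We claim that $t(q_2)\leq t(r_1)$. Let $xy\in E$ be directed from $x$ to $y$, and suppose that $q_2x$ is a red edge. If $r_2y$ were a red edge, we could follow $r_1q_1q_2x$ in the colours red, blue, red, go backwards along $C$ to $r_2$, move to $y$, and go forwards along $C$ to $r_1$. This would be an alternating cycle with $N$ vertices. So $r_2y$ is not a red edge, and (i), applied to $(C',R)$, shows that $r_1x$ is one. The claim follows.

The assumption that $q_1r_1$ is a red edge is symmetric in the two lollipops. Exchanging their roles therefore gives $t(r_2)\leq t(q_1)$. These two inequalities contradict \eqref{eq:surplus}. \qedhere
\end{description}
\end{proof}

\section{Concluding remarks}

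For two colours, forbidding parallel edges cannot improve the bound $2d$ in Conjecture \ref{con:path} by more than an additive constant. Take a set $X$ of size $d+1$ and a much larger set $Y$ disjoint from it. Colour the pairs inside $X$ and inside $Y$ blue, and the pairs between them red. Every vertex has at least $d$ neighbours in each colour. The red edges of an alternating path are disjoint and all meet $X$, so the path has length at most $2d+3$.

The exact threshold $n/2$ in Corollary \ref{cor:main} does not extend to all sequences of colours (compare \cite{BMPS}). For example, let the blue graph be $K_{n/2,n/2}$, and let the red graph consist of a clique on each side together with a perfect matching between the sides. Suppose that a Hamilton cycle has two consecutive red edges and is otherwise blue. Counting the vertices on each side shows that both red edges must cross between the sides, which is impossible. It would be interesting to determine which sequences of colours are forced by $\dm(G)\geq n/2$.

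\end{document}
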